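\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\VEC}{VEC}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\oo}{\otimes}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bH}{\mathbf H}
\newcommand{\bO}{\overline\Omega}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ft}{\mathfrak t}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
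\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[equation]{Example}

\begin{document}

\title{Equivariant vector bundles over representations of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ and $F$ be representations of a finite group $G$ over an
algebraically closed field of characteristic~0. We classify the algebraic
$G$-vector bundles over $V$ with fiber $F$ at the origin, in every dimension
and every rank. The one hypothesis is a condition on isotropy groups, which is
automatic for subgroups of $GL_3$ and for symmetric groups permuting
coordinates. The invariants lie in the cohomology of the arrangement of fixed
subspaces, with coefficients in K\"ahler differentials over $\Q$. They come
from the $K$-theory of the ring of covariants, whose $K_0$ we calculate for
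all $G$, $V$ and $F$.
\end{abstract}

\maketitle

Let $G$ be a finite group, and let $V$ and $F$ be nonzero finite-dimensional
representations of $G$ over an algebraically closed field $k$ of
characteristic~0. Write $\VEC(V,F)$ for the set of isomorphism classes of
algebraic $G$-vector bundles over $V$ whose fiber at the origin is identified
with $F$. The equivariant Serre problem asks whether this set is a point and,
if it is not, what it is. In this paper we determine it in terms of linear
algebra on the fixed subspaces $V^H$, under a hypothesis on the isotropy
groups. (To forget the identification one divides by $\Aut_G(F)$. This group
fixes the trivial bundle, and acts trivially if $F$ is irreducible.)

These bundles are projective modules over a noncommutative cone, the graded
ring of covariants
\[
\Lambda=(\cO(V)\oo_k\End F)^G .
\]
For the cone $\Spec(R)$ over a smooth projective variety $X$, Corti\~nas,
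Haesemeyer, Walker and Weibel \cite{CHWW} proved that
\[
K_0(R)=\Z\oplus R^+/R\oplus\bigoplus\nolimits_{p,t\ge1}H^p(X,\Omega^p_X(t)),
\]
where $R^+$ is the seminormalization and differentials are taken over $\Q$.
Our answer has the same shape, but it classifies the modules themselves and not
just their stable classes. The rank enters through the coefficients.

Call a nonzero subspace $Y=V^H$ a \emph{flat}, and let $G_Y$ be its pointwise
stabilizer. A \emph{sheet} is a pair $(Y,\rho)$, where $\rho$ is an irreducible
constituent of $F|G_Y$; we write $m_\rho$ for its multiplicity. Let $R_p(Y)$ be
the $\Q$-span of the $\rho$ with $m_\rho>p$. For $Y\subset Y'$, restriction of
representations maps $R_p(Y)$ to $R_p(Y')$. Put
$\bO^i(Y)=(\Omega^i_Y/d\Omega^{i-1}_Y)_{>0}$, the part of positive degree. For
a coefficient system $R$ such as $R_p$ there is a cochain complex $C(R,i)$, with
\[
C^q(R,i)=\Bigl(\bigoplus_{Y_0\subsetneq\cdots\subsetneq Y_q}
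R(Y_q)\oo_\Q\bO^i(Y_0)\Bigr)^G
\]
and with the alternating sum of the restriction maps as differential. Along
$Y$, an element of $\Lambda$ acts on each multiplicity space
$F_\rho=\Hom_{G_Y}(\rho,F)$. Taking traces gives a map
$\tr:\Lambda_+\to H^0C(R_0,0)$. We set
\[
H^0(V,F)=H^0C(R_0,0)/\tr\Lambda_+,\qquad
H^p(V,F)=H^pC(R_p,p)\quad(p\ge1).
\]
Our hypothesis is the following.
\begin{enumerate}
\item[(E)] For every sheet $(Y,\rho)$, the representation $\rho$ extends to the
stabilizer $N_\rho\subset G$ of the pair $(Y,\rho)$.
\end{enumerate}
The main result, Theorem \ref{thm:main}, may be summarized as follows.

\begin{thm*}
Assume \emph{(E)}, and let $d=\min(\dim V,\dim F)$. There is a canonical tower
of surjections
\[
\VEC(V,F)=X_d\to X_{d-1}\to\cdots\to X_0=\{\ast\}
\]
in which $H^p(V,F)$ acts simply transitively on each fiber of $X_{p+1}\to X_p$.
In particular, all $G$-vector bundles over $V$ with fiber $F$ are trivial if
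and only if all the groups $H^p(V,F)$ vanish.
\end{thm*}

Condition (E) holds for every $F$ if $G\subset GL(V)$ and $\dim V\le3$, or if
$G=S_n$ and $V$ is a sum of copies of the standard representation. It also
holds if $G$ acts freely on $V\setminus0$, and in that case every $G$-vector
bundle over $V$ turns out to be trivial. For the dihedral group of order $2n$,
$n$ odd, acting on the plane, and any irreducible $F$ of dimension two, we find
\[
H^0(V,F)\cong k^{(n-3)/2},\qquad H^1(V,F)\cong(\Omega^1_k)^{(n-1)/2}.
\]
The condition cannot be dropped (Example \ref{ex:Q8}), but it is not needed
when the multiplicities in $F$ exceed $\dim V$ (Corollary \ref{cor:stable}).

The problem goes back to Bass and Haboush, who proved that equivariant bundles
over representations of reductive groups are stably trivial \cite{BH}. They are
trivial for abelian groups \cite{MMP}. Schwarz \cite{Sch} found the first
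nontrivial ones, Knop \cite{Kn} found them for all connected nonabelian
reductive groups, and Masuda and Petrie \cite{MP} found them for various finite
groups. Kraft and Schwarz \cite{KS} classified the bundles when the quotient of
$V$ has dimension one, which for a finite group means $\dim V=1$. For larger
quotients there are partial results, such as \cite{Ma}. The closest to ours is
Mederer's calculation \cite{Me} that the bundles for $S_3$, with $V=F$ the
plane, are parametrized by $\Omega^1_{\mathbb C}$. It is the case $n=3$ above.

The plan of the paper is as follows. In Section \ref{sec:K} we calculate $K_0$
of $\Lambda$ and of certain ideals, combining the method of \cite{CHWW} with
the excision argument that Kazhdan, Nistor and Schneider \cite{KNS} used for
periodic cyclic homology. Section \ref{sec:cones} provides a commutative tool:
vector bundles on cones are determined by their Chern classes. Its proof rests
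on $\A^1$-homotopy theory and on rigidity in the style of Suslin and Voevodsky
\cite{SV}. In Section \ref{sec:sheet} we apply it to one sheet at a time, and
in Section \ref{sec:main} we assemble the sheets. Section \ref{sec:ex} treats
the plane and other examples.

{\it Notations:} Differentials, cyclic homology $HC$ and negative cyclic
homology $HN$ are relative to $\Q$, and $K$-theory is nonconnective. We fix
$\Qb$-forms of $V$ and $F$. Graded rings are nonnegatively graded, and $B_+$ is
the ideal of positive degree. A \emph{bundle} over a graded ring $B$ is a
finitely generated projective right module $E$ with an isomorphism
$E/EB_+\cong B_0$. Isomorphisms of bundles must respect this structure.

\section{$K$-theory of rings of covariants}\label{sec:K}

Let $E$ be a $G$-vector bundle over $V$ with fiber $F$ at the origin. Then
$E_v\cong F$ as a $G_v$-module for every $v$, because $G_v$ fixes the line
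$kv$. Hence $E$ is a quotient, and so a summand, of a sum of copies of
$V\times F$. It follows that $\Hom_G(V\times F,-)$ identifies $\VEC(V,F)$ with
the set of classes of bundles over $\Lambda$.

Write $\bH$ for infinitesimal $K$-theory, the fiber of $\ch:K\to HN$. On
$\Q$-algebras it vanishes on nilpotent ideals \cite{Go} and satisfies excision
\cite{Co}, so the relative term $\bH(I)$ depends only on the nonunital ring
$I$. Suppose that $B$ is a graded $\Q$-algebra and $I\subset B_+$ is a
homogeneous ideal. Periodic cyclic homology is homotopy invariant, so
$HN(B,I)\simeq HC(B,I)[1]$ and there is a fiber sequence
\begin{equation}\label{eq:key}
HC(B,I)\to\bH(I)\to K(B,I).
\end{equation}
Its homotopy groups are $\Q$-vector spaces \cite{W}. We abbreviate $K_n(B,I)$
to $K_n(I)$; for $n\le0$ this does not depend on $B$.

If $B$ is commutative and finitely generated over $B_0=k$, then $\bH(I)$ is the
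relative $cdh$-local cyclic homology \cite{CHSW}. Thus it has a natural Hodge
decomposition $\bigoplus_{i\ge0}\bH^{(i)}(I)$. We say that the $i$th summand,
and its image in $K$-theory, have \emph{type} $i$. The image of $HC_0$ has type
$0$, and the type $i$ part of $K_0(B_+)$ is the Adams eigenspace
$K_0^{(i+1)}(B)$; see \cite[\S1]{CHWW}. Our first aim is to obtain such a
decomposition for ideals of $\Lambda$.

\begin{lem}\label{lem:generic}
Let $S$ be a commutative noetherian $\Q$-algebra and $f\in S$. For a finite
$S$-algebra $B$, possibly without unit, $\pi_*\bH(fB)$ depends only on the
$S_f$-algebra $B_f$, and is a functor of it. This functor inverts the corner
inclusion $B_f\to M_n(B_f)$, takes the same value on conjugate homomorphisms,
and takes block sums of homomorphisms to sums.
\end{lem}

\begin{proof}
By Artin--Rees, $f^NB$ embeds in $B_f$ for large $N$, and
$\bH(f^NB)\simeq\bH(fB)$ by nilinvariance. Given $N'$, a homomorphism
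$B_f\to B'_f$ carries $f^NB$ into $f^{N'}B'$ for all large $N$. This gives
functoriality. Invariance under the corner inclusion is Morita invariance, and
the other two assertions follow formally from it and excision.
\end{proof}

Put $A_Y=\End_{G_Y}(F)=\prod_\rho\End F_\rho$, so that $A_Y\subset A_{Y'}$ when
$Y\subset Y'$. A $G$-stable set $\cU$ of sheets is \emph{open} if, together
with $(Y,\rho)$, it contains every $(Y',\rho')$ such that $Y\subset Y'$ and
$\rho'$ occurs in $\rho$. Let $J_\cU$ be the ideal of those $a\in\Lambda_+$ for
which $a|Y$ acts as zero on $F_\rho$ whenever $(Y,\rho)\notin\cU$.

The sheets of multiplicity $>p$ form an open set, and we write $J_p$ for its
ideal. Thus $J_0=\Lambda_+$, and $J_p=0$ for $p\ge\dim F$. We can pass from
$J_0$ to $0$ through all the $J_p$ by removing one orbit of sheets at a time,
in order of increasing multiplicity and then of increasing dimension.

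Suppose that the open sets $\cU'\subset\cU$ differ by the orbit of $(Y,\rho)$.
We call the ideal $I=J_\cU/J_{\cU'}$ of $\Lambda'=\Lambda/J_{\cU'}$ a
\emph{layer} of multiplicity $m=m_\rho$. Put $T=\cO(Y)$ and $W=N_\rho/G_Y$. Let
$\partial Y$ be the union of $0$ and the flats strictly contained in $Y$, and
let $\ft\subset T$ be its ideal. The group $W$ acts freely on
$Y\setminus\partial Y$, and restriction to $Y$ is a homomorphism
$\Lambda'\to T\oo_k\End F_\rho=M_m(T)$.

\begin{lem}\label{lem:layer}
There are chains of homogeneous ideals $I=I^0\supset\cdots\supset I^r=0$ in
$\Lambda'$ and $\ft=\ft^0\supset\cdots\supset\ft^r=0$ in $T$, with $\ft^j$
stable under $W$ and $I^j$ mapping into $M_m(\ft^j)$, such that:

(a) $\pi_*\bH(I^a/I^b)\cong(\pi_*\bH(\ft^a/\ft^b))^W$ for $a\le b$.

(b) Put $B=\Lambda'/I^{j+1}$ and $\bar I=I^j/I^{j+1}$. Either $\bar I$ is
nilpotent, or $B$ is finite over a finitely generated central graded subalgebra
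$S$ with $S_0=k$, which maps to the scalars $T/\ft^{j+1}$ and contains a
homogeneous $f\in\bar I$ with $\bar I/fB$ nilpotent and $S_f$ smooth.

(c) In the second case, if $\rho$ extends to $N_\rho$ then $B_f\cong M_m(S_f)$.
\end{lem}

\begin{proof}
Put $Q=T^W$ and $\Lambda^\rho=(T\oo\End F_\rho)^W$. By definition $I$ embeds in
$\Lambda^\rho$. Its elements vanish on $\partial Y$, since a sheet on a smaller
flat which contains $\rho$ cannot lie in $\cU'$, and hence does not lie in
$\cU$.

Let $h\in\cO(V)_+$ be homogeneous and $N_\rho$-invariant, and suppose that it
vanishes on every flat not containing $Y$. The restrictions of these $h$
generate an ideal $\fa_0\subset Q$ whose zero set in $Y$ is $\partial Y$. Given
$b\in\Lambda^\rho$, extend it to $\tilde b:V\to\End F_\rho\subset A_Y$ by an
equivariant projection onto $Y$. Then $\sum_{g\in G/N_\rho}g(h\tilde b)$ lies
in $J_\cU$ and restricts to $hb$. Thus $I^1=\fa_0\Lambda^\rho$ is contained in
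$I$, and $I/I^1$ is nilpotent, as is $\ft/\fa_0T$.

The remaining terms of the chains will be $\fa\Lambda^\rho$ and $\fa T$, for
homogeneous ideals $\fa\subset\fa_0$ constructed upwards from $0$. Suppose that
we have reached $\fa'\ne\fa_0$. If $\fa_0\cap\sqrt{\fa'}\ne\fa'$, we take this
intersection as the next ideal. Otherwise $Q/\fa'$ is reduced and nonzero away
from $V(\fa_0)$. We then take $\fa'+fQ$, where $f\in\fa_0$ is homogeneous,
$(Q/\fa')_f$ is nonzero and smooth, and $(T/\fa'T)_f$ is free over it. If
$\rho$ extends, then $F_\rho$ is a $W$-module, and we also require
$(T\oo F_\rho)^W$ to become free over $(Q/\fa')_f$. The process stops because
$Q$ is noetherian. Let $S$ be generated by the images of $\cO(V)^G$ and
$\fa_0$. Then $S_f=(Q/\fa')_f$ and $B_f=(\Lambda^\rho/\fa'\Lambda^\rho)_f$,
which proves (b) and (c).

It suffices to prove (a) for one step of the second kind. Put
$T'=(T/\fa'T)_f$, a Galois extension of $S_f$. Let
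$\iota:B_f\to B_f\oo_{S_f}T'=M_m(T')$ be the inclusion, and let
$\varrho:B_f\oo_{S_f}T'\to M_{|W|}(B_f)$ come from the regular representation of
$T'$. Then $\varrho\iota$ is a block sum of $|W|$ copies of the identity, and
$\iota\varrho$ is conjugate to the block sum of the elements of $W$. Now apply
Lemma \ref{lem:generic}, noting that $W$ acts on $\End F_\rho$ by inner
automorphisms.
\end{proof}

\begin{thm}\label{thm:K0}
Let $\cU'\subset\cU$ be open sets, let $I=J_\cU/J_{\cU'}$, and let $R$ be the
subquotient of $R_0$ spanned by the sheets in $\cU\setminus\cU'$. There are
natural isomorphisms
\[
\pi_n\bH(I)\cong\bigoplus_{i\ge0}H^{i-n}C(R,i),\qquad
K_0(I)\cong\frac{H^0C(R,0)}{\tr I}\oplus\bigoplus_{i\ge1}H^iC(R,i).
\]
\end{thm}

\begin{proof}
For a chain of flats $\sigma=(Y_0\subsetneq\cdots\subsetneq Y_q)$, let
$I_\sigma=\cO(Y_0)_+\oo_k\prod\End F_\rho$, the product being over the
$(Y_q,\rho)$ in $\cU\setminus\cU'$. As a subquotient of
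$\cO(Y_0)\oo A_{Y_q}$, this is a $G$-equivariant functor on the poset of
chains. We claim that
\begin{equation}\label{eq:descent}
\bH(I)\to\bigl(\holim_\sigma\bH(I_\sigma)\bigr)^{hG}
\end{equation}
is an equivalence. We may assume that $I$ is a layer. Only the chains ending at
a conjugate of $Y$ contribute, so the target is the $W$-invariant part of the
fiber of
\[
\bH(\cO(Y)_+\oo\End F_\rho)\to
\holim_{Y_0\subsetneq Y}\bH(\cO(Y_0)_+\oo\End F_\rho).
\]
By excision and nilinvariance, $\bH$ has the Mayer--Vietoris property for
closed covers. An intersection of flats is a flat or $0$, so the last term is
$\bH(\cO(\partial Y)_+\oo\End F_\rho)$. The fiber is therefore $\bH(\ft)$, and
the claim is Lemma \ref{lem:layer}(a).

Polynomial rings are $K$-regular, so \eqref{eq:key} identifies $\bH(I_\sigma)$
with the cyclic homology of $\cO(Y_0)\oo\prod\End F_\rho$ in positive degrees.
By the K\"unneth formula and the Hochschild--Kostant--Rosenberg theorem, the
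latter is $\bigoplus_iR(Y_q)\oo\bO^i(Y_0)[i]$. On Connes' complex the
equivalence is
\[
a_0\oo\cdots\oo a_i\mapsto
\frac1{i!}\sum\nolimits_\rho\rho\oo\tr_{F_\rho}(a_0\,da_1\cdots da_i).
\]
This is strictly natural, because the maps between the algebras $A_Y$ are
defined over $\Qb$. The first formula follows. The second follows from
\eqref{eq:key}, since the relative $HC_0$ is a quotient of $I$ and is mapped by
the trace to the summand $i=0$.
\end{proof}

We again call the $i$th summand the part of \emph{type} $i$. In particular,
$H^p(V,F)$ is the type $p$ part of $K_0(J_p)$. For the ideals $I^a/I^b$ we
define types by Lemma \ref{lem:layer}(a). The proof above shows that the two
definitions agree on a layer.

For $m\ge1$ and $n\le1$, let $K_n^{[m]}(I)$ be the quotient of $K_n(I)$ by the
image of the types $\ge m$ in $\pi_n\bH(I)$. When $n\le0$ these types inject
into $K_n(I)$, by \eqref{eq:key}. A diagram chase therefore shows that for
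$I'\subset I$ the sequence
\begin{equation}\label{eq:exact}
K_1^{[m]}(I')\to K_1^{[m]}(I)\to K_1^{[m]}(I/I')\to
K_0^{[m]}(I')\to K_0^{[m]}(I)\to\cdots
\end{equation}
remains exact.

\begin{cor}\label{cor:stable}
Suppose that every irreducible constituent of $F$ has multiplicity greater than
$\dim V$. Then the isomorphism classes of $G$-vector bundles over $V$ whose
fiber at $0$ is isomorphic to $F$ correspond bijectively to the elements of
\[
K_0(\Lambda_+)=H^0(V,F)\oplus\bigoplus\nolimits_{i\ge1}H^iC(R_0,i).
\]
\end{cor}

\begin{proof}
The ring $\Lambda$ is Morita equivalent to the ring of covariants of the sum of
the distinct constituents of $F$. Over that ring our modules have, locally on
$V/G$, a free summand of rank $>\dim V$. Serre's splitting theorem and Bass'
cancellation theorem \cite[Ch.~IV]{Bass} now apply.
\end{proof}

\section{Vector bundles on cones}\label{sec:cones}

A projective module over a singular cone extends uniquely to the henselization
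of an ambient affine space. There $\A^1$-homotopy theory is available, and we
shall see that it has no torsion to contribute. The following lemma is a
variant of the rigidity argument of \cite{SV}. The use of framed transfers for
this purpose comes from \cite{AD}.

\begin{lem}\label{lem:rigid}
Let $(S,Z)$ be an affine noetherian henselian pair over $k$. Let
$U\to\A^1_S$ be affine and \'etale, and an isomorphism over $\A^1_Z$. Let
$\sigma_0,\sigma_1:S\to U$ be the lifts of the sections $t=0,1$. Then for every
$n\ge1$ the element $\sigma_0-\sigma_1$ of
$\Hom_{SH(S)}(\mathbf 1,\Sigma^\infty U_+)$ is divisible by $n$.
\end{lem}

\begin{proof}
We may replace $U$ by any open neighborhood of $\A^1_Z$. In particular we may
assume that $t-i$ cuts out $\sigma_i$. By Zariski's Main Theorem, $U$ is open
in a finite $\mathbb P^1_S$-scheme. On it $\sigma_1$ is a Cartier divisor which
is finite over $S$, so some multiple of it is globally generated. The Stein
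factorization of the resulting map contracts only the components of fibers
which miss $\sigma_1$, and so it is an open immersion near $\A^1_Z$. After
shrinking $U$, we obtain an open immersion $U\subset C$, where $C$ is
projective over $S$ and $\sigma_1$ is ample. Put $\partial=C\setminus U$, and
let $j$ be the inclusion of $U\setminus\sigma_0$ in $C$.

Trivialize $\cO(\sigma_1-\sigma_0)$ by $1$ on $\partial$ and by $t$ on
$\sigma_0$. The obstruction to extracting an $n$th root in
$\Pic(C,\partial\sqcup\sigma_0)$ lies in $H^2_{\text{\'et}}(C,j_!\mu_n)$. By
proper base change for henselian pairs \cite{Ga}, this group is unchanged by
restriction to $Z$. The obstruction comes from a class supported on
$\sigma_0\cup\sigma_1$, so over $Z$ it is pulled back from
$H^2_c(\A^1_k\setminus0,\mu_n)=\Z/n$. There it is the degree of $[1]-[0]$,
which is zero. Let $\mathcal M$ be an $n$th root.

For large $e$, the line bundle $\mathcal M(e\sigma_1)$ has a section $\tau$
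extending its trivialization on $\partial\sqcup\sigma_0$. Put $N=ne+1$. Then
$\tau^n$ and $1$ are sections of $\cO(N\sigma_1)$ which agree on $\partial$.
Hence the zero scheme of the regular function
\[
g_\lambda=(t-1)^N(1-\lambda+\lambda\tau^n)
\]
on $U\times\A^1$ is proper over $S\times\A^1$.

The relative tangent bundle of $p:U\to S$ is trivialized by $t$, so
$\Sigma^\infty U_+=p_!\Sigma^{2,1}\mathbf 1$. Given a function $g$ with proper
zero scheme, we pull back the Thom class of $0\in\A^1$ along $g$ and forget the
support. This gives a map
$\langle g\rangle:\mathbf 1\to\Sigma^\infty U_+$. The construction is homotopy
invariant and additive over disjoint supports, it depends only on a Nisnevich
neighborhood of the support, and $\langle t-i\rangle=\sigma_i$. Since $-1$ is a
square in $k$, the $a$th power map of $\A^1/(\A^1\setminus0)$ is stably
multiplication by $a$ \cite{Mo}. Thus
$\langle g_1\rangle=\langle g_0\rangle=N\sigma_1$.

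On $U$, the $n$th power of $\mathcal M(e\sigma_1)$ is generated by $t/(t-1)^N$.
The $\mu_n$-torsor of $n$th roots of this generator is trivial on $\sigma_0$,
hence on $\A^1_Z$, and hence, by \cite{Ga} again, on the zero scheme of $g_1$.
So $g_1=ty^n$ on a Nisnevich neighborhood of that scheme, with $y^n=\pm1$ on
$\sigma_0$. The component $\sigma_0$ contributes $\sigma_0$ to
$\langle g_1\rangle$. Along $y=0$ the function $t$ is a unit, so this component
contributes a multiple of $n$. Therefore
$\sigma_0\equiv N\sigma_1\equiv\sigma_1$ modulo $n$.
\end{proof}

Let $A$ be a finitely generated commutative graded $k$-algebra, with $A_0$
arbitrary. Let $\fa$ be a homogeneous ideal, and let $f\in A_0$ be such that
$A_f$ is smooth. Henselizing along $\fa$ and $\fa\cap A_0$, put
\[
X=\Spec A^h[1/f],\qquad X_0=\Spec A_0^h[1/f].
\]
These are limits of smooth affine schemes of bounded dimension, and $X_0$ is a
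retract of $X$.

\begin{prop}\label{prop:divisible}
(a) For every motivic spectrum $\mathcal E$ over $k$, the relative groups
$\mathcal E^{**}(X,X_0)$ are uniquely divisible.

(b) If $M$ is a strictly $\A^1$-invariant torsion sheaf, then
$H^q_{\mathrm{Nis}}(X,X_0;M)=0$ for $q\ge2$.
\end{prop}

\begin{proof}
A class $x\in(\mathcal E/n)^{**}(X)$ is defined over $A'_f$, for some \'etale
neighborhood $A'$ of $V(\fa)$. Pull $A'$ back along the map $A\to A^h[t]$ which
sends $a\in A_e$ to $at^e$. The result is a scheme $U$ as in Lemma
\ref{lem:rigid}, with $S=\Spec A^h$. After inverting $f$, the section
$\sigma_1$ pulls our class back to $x$, while $\sigma_0$ pulls it back to the
image of $x|X_0$ under the retraction. These are equal, because $n^2$ kills
$\mathcal E/n$. Thus $(\mathcal E/n)^{**}(X,X_0)=0$, proving (a).

For (b), consider the 2-effective cover $f_2M\to M$ in motivic $S^1$-spectra.
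It is connective, and lies in the heart of the category of 2-effective
$S^1$-spectra \cite[\S6]{BY}. In characteristic~0, every object of that heart
underlies a motivic spectrum \cite{Bach}; see also \cite[\S2]{ABH}. The
relative cohomology of $f_2M$ is torsion, so it vanishes by (a). The cofiber of
$f_2M\to M$ is connective, and the second contractions of its homotopy sheaves
vanish. Their Gersten resolutions \cite{Mo} therefore have length at most one,
and the cofiber has no cohomology in degrees $\ge2$.
\end{proof}

\begin{thm}\label{thm:chern}
For every $m\ge1$, the map $(\ch_1,\dots,\ch_m)$ is a bijection from the set of
classes of rank $m$ vector bundles on $X$ which are trivial on $X_0$ to
\[
\bigoplus\nolimits_{i=1}^m\ker\bigl(CH^i(X)\to CH^i(X_0)\bigr).
\]
\end{thm}

\begin{proof}
The kernels are $\Q$-vector spaces by Proposition \ref{prop:divisible}(a).
Consider the map of motivic spaces
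\[
(c_2,\dots,c_m):BSL_m\to\prod\nolimits_{i=2}^mK(\Z(i),2i).
\]
Both sides are $\A^1$-simply connected. The map is onto on $\pi_2$, the target
being $K_2^M$ when $m\ge2$ \cite{Mo}. It is a rational equivalence, because $k$
is not formally real \cite[\S5.3]{AFH}. Hence its fiber $\Phi$ is simply
connected and has torsion homotopy sheaves. The obstructions to existence and
uniqueness of a lift relative to $X_0$ lie in $H^{i+1}(X,X_0;\pi_i\Phi)$ and
$H^i(X,X_0;\pi_i\Phi)$, for $2\le i\le\dim X$. They vanish by Proposition
\ref{prop:divisible}(b).

On smooth affine schemes, homotopy classes of maps to $BSL_m$ are isomorphism
classes of torsors \cite{AHW}. So the $SL_m$-torsors on $X$ which are trivial
on $X_0$ are classified by $c_2,\dots,c_m$, and all relative classes occur.
Since $\ker(\Pic X\to\Pic X_0)$ is uniquely divisible, each bundle in the
statement has the form $L\oo P$, with $L$ in this kernel and $P$ coming from
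such a torsor. The passage from $(c_1(L),c_2(P),\dots,c_m(P))$ to the
$\ch_i(L\oo P)$ is triangular and invertible, whence the result.
\end{proof}

\begin{cor}\label{cor:comm}
Let $S$ be a finitely generated commutative graded algebra with $S_0=k$, and
let $\fa\subset S_+$ be a homogeneous ideal.

(a) Projective $S$-modules of rank $m$ with a trivialization modulo $\fa$ are
classified, bijectively, by $K_0^{[m]}(\fa)$.

(b) The map $GL_m(\fa)\to K_1^{[m]}(\fa)$ is onto.

(c) The reduced class of a projective $S$-module of rank $m$ has no components
of type $\ge m$.
\end{cor}

\begin{proof}
Write $S$ as a quotient of a weighted polynomial ring $P$, and apply Theorem
\ref{thm:chern} to $P$, the kernel $\mathfrak b$, and $f=1$. Since $X$ and
$\Spec S$ have the same vector bundles, this proves (a) for $\fa=S_+$. For
general $\fa$, apply that case to the split surjection
$D=S\times_{S/\fa}S\to S$ and use Milnor patching.

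Since $K_1(D,\fa)\to K_1(S,\fa)$ is onto, the same splitting reduces (b) to
$\fa=S_+$. As $K(P,P_+)=0$, the sequence \eqref{eq:exact} gives
$K_1^{[m]}(S_+)\cong K_0^{[m]}(\mathfrak b)$. By (a) and the Quillen--Suslin
theorem, every element of the latter group is represented by $P^m$ with a
trivialization modulo $\mathfrak b$, that is, by a matrix in $GL_m(S)$. We may
normalize the matrix to be $1$ modulo $S_+$.

For (c), the $\ch_i$ with $i>m$ are decomposable polynomials in
$\ch_1,\dots,\ch_m$, so it suffices to see that $K_0(S_+)^2=0$. Now $\bH$ is a
$cdh$ sheaf of $K$-modules \cite{CHSW}, and hence a module over the
sheafification $KH$ of $K$ \cite{Ha}. The group $K_0(S_+)$ dies in $KH_0(S)$,
so it annihilates $\pi_0\bH(S_+)$, and the latter maps onto $K_0(S_+)$.
\end{proof}

\section{Lifting across one sheet}\label{sec:sheet}

Let $B$ be a graded quotient of $\Lambda$ with $B_0=\Lambda_0$, and let
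$\nu:B\to B[s]$ send $b\in B_e$ to $bs^e$. If $E$ is a bundle over $B$, then
$\nu^*E$ is $E$ at $s=1$ and $B$ at $s=0$. So $E$ and $B$ have the same rank at
each simple module, and $E$ is a progenerator.

For an ideal $I\subset B_+$, let $\Aut(E,I)$ be the group of automorphisms of
$E$ which are the identity modulo $I$. Let $\cL(E,I)$ be the pointed set of
classes of pairs $(E',\varphi)$, where $E'$ is a bundle and $\varphi$ is an
isomorphism between $E'$ and $E$ modulo $I$. Such a pair has a difference class
$\delta(E',\varphi)\in K_0(I)$.

Fix $m$. An ideal $I$ for which types are defined will be called \emph{good}
if, for every $E$, the map $\delta:\cL(E,I)\to K_0^{[m]}(I)$ has trivial kernel
and the map $\Aut(E,I)\to K_1^{[m]}(I)$ is onto. Varying $E$ shows that
$\delta$ is then injective. Nilpotent ideals are good, since $\cL(E,I)$ is a
point and $K_1$ of a radical ideal is generated by $1\times1$ matrices.

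\begin{lem}\label{lem:devissage}
Let $I'\subset I$, and suppose that $I/I'$ is good in $B/I'$.

(a) If $(E',\varphi)\in\cL(E,I)$ has class zero in $K_0^{[m]}(I)$, then
$\varphi$ lifts to an isomorphism modulo $I'$ whose class in $K_0^{[m]}(I')$ is
zero.

(b) If $I'$ is good, then so is $I$.
\end{lem}

\begin{proof}
In (a), $\varphi$ lifts because $I/I'$ is good. By \eqref{eq:exact}, the class
of a lift is the boundary of an element of $K_1^{[m]}(I/I')$, and we correct
the lift by an automorphism representing that element. This also gives the
first half of (b). Given $y\in K_1^{[m]}(I)$, represent its image by an
automorphism $u$ of $E/EI'$. The pair $(E,u)\in\cL(E,I')$ has class zero, so
$u$ lifts to $\tilde u\in\Aut(E,I)$. Then $y-[\tilde u]$ comes from
$K_1^{[m]}(I')$, and hence from $\Aut(E,I')$.
\end{proof}

\begin{prop}\label{prop:sheet}
Assume \emph{(E)}, and let $I\subset\Lambda'$ be a layer of multiplicity $m$.

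(a) The ideal $I$ is good.

(b) For every $E$, the map $\delta:\cL(E,I)\to K_0^{[m]}(I)$ is onto.

(c) A bundle $\bar E$ over $\Lambda'/I$ lifts to $\Lambda'$ provided that its
boundary $\partial[\bar E]\in K_{-1}(I)$ vanishes.
\end{prop}

\begin{proof}
We first prove the three assertions for one step $\bar I\subset B$ of Lemma
\ref{lem:layer}. The nilpotent case is clear, so let $S$ and $f$ be as in that
lemma, with $B_f\cong M_m(S_f)$.

Let $E$ be a bundle over $B$. Since $S_f$ is smooth, Lindel's theorem \cite{Li}
shows that $\nu^*E$ is extended over $B_f[s]$. Hence $E_f\cong B_f$ and
$\End(E)_f\cong M_m(S_f)$. Inside this algebra, the towers of nonunital rings
$f^N\End(E)$ and $M_m(f^NS)$, for $N$ large, are cofinal in each other. The
objects $\cL$, $\Aut$, $K_0$ and $\bH$ depend only on the nonunital ring. The
same is true of $K_1$ up to pro-isomorphism, because the failure of excision
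for the square of an ideal dies in the ideal itself. The identifications
preserve types: by Lemma \ref{lem:generic} they commute with the maps to
$\pi_*\bH(f\cdot T/\ft^{j+1})$, which are injective.

Corollary \ref{cor:comm} now shows that for each $N$ there is an $N'$ with two
properties. First, an element of $\cL(E,f^{N'}B)$ with class zero in
$K_0^{[m]}$ becomes trivial in $\cL(E,f^NB)$. Second, those elements of
$K_0^{[m]}(f^NB)$ and $K_1^{[m]}(f^NB)$ which come from level $N'$ are
represented in $\cL(E,f^NB)$ and $\Aut(E,f^NB)$. All the quotients
$\bar I/f^NB$ are nilpotent. So the proof of Lemma \ref{lem:devissage} shows
that $\bar I$ is good: start with $I'$ far down the tower, and move up the
tower each time one of the two properties is used. The second property also
gives (b), because $K_0(f^{N'}B)\to K_0(\bar I)$ is onto.

For (c) we may assume that $\bar E$ is a bundle over $B/fB$, whose class is the
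image of some $x\in K_0(B)$. Henselize $S$ and $S[s]$ along $f$, and lift
$\nu^*\bar E$ to a projective module $\mathcal E$ over $B\oo_SS[s]^h$. Its
class is the image of $\nu^*x$. Over the regular ring $B_f[s]$, the class
$\nu^*x$ equals its value at $s=0$, which is the class of the free module. By
Morita equivalence, $\mathcal E_f$ is thus a stably trivial bundle of rank $m$
on $X=\Spec S[s]^h[1/f]$, and it is trivial at $s=0$. Theorem \ref{thm:chern},
with $A=S[s]$ graded by powers of $s$, shows that it is trivial. Setting $s=1$,
we find that the lift of $\bar E$ to $B\oo_SS^h$ becomes free on inverting $f$.
Patching it with the free module $B_f$ gives a lift to $B$.

We now pass to the whole layer. Part (a) follows from Lemma
\ref{lem:devissage}. For the rest, observe that
\begin{equation}\label{eq:low}
\partial[\bar E]\in K_{-1}(I^j)\ \text{ has no components of type }\ge m
\end{equation}
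for any bundle $\bar E$ over $\Lambda'/I^j$. Indeed, $K_{-1}(I^j)$ embeds in
$K_{-1}(\ft^j)$, and there the class is the boundary of a projective module of
rank $m$ over $T/\ft^j$. So Corollary \ref{cor:comm}(c) applies.

To prove (c), suppose that $\bar E$ has been lifted to $\Lambda'/I^j$ with
boundary zero. Then it lifts to $\Lambda'/I^{j+1}$. The new boundary dies in
$K_{-1}(I^j)$, so it is $\partial\eta$ for some $\eta\in K_0(I^j/I^{j+1})$.
Change the lift by a pair representing $-\eta$ in $K_0^{[m]}$. The boundary now
has types $\ge m$, so it is zero by \eqref{eq:low}, and we may continue.

To prove (b), suppose that $\xi\in K_0^{[m]}(I)$ has been realized modulo $I^j$
by a pair $(E',\varphi)$. Then $\partial[E']$ has types $\ge m$ and so
vanishes. Hence $E'$ lifts to $\Lambda'/I^{j+1}$, and by \eqref{eq:exact} the
lift can be changed so as to realize $\xi$ modulo $I^{j+1}$.
\end{proof}

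\section{The classification}\label{sec:main}

To assemble the layers we need a form of Corollary \ref{cor:comm}(c) for
several sheets at once. The identities expressing the higher Chern characters
in terms of the lower ones are not compatible with direct sums. However, our
invariants are loops, and on a loop space those identities become linear.

\begin{prop}\label{prop:vanish}
Let $\cU'\subset\cU$ be open sets, and let $E$ be a bundle over
$\Lambda/J_{\cU'}$. Let $\delta$ be the class of a pair
$(E',\varphi)\in\cL(E,J_\cU/J_{\cU'})$.

(a) If the sheets in $\cU\setminus\cU'$ have multiplicity $\le m$, then
$\delta$ has no components of type $\ge m$.

(b) If $J_{\cU'}=0$, $J_\cU=J_p$ with $p\ge1$, and $E'=E$, then the type $p$
component of $\delta$ is zero.
\end{prop}

\begin{proof}
Let $\mathcal A$ be the category of finite products of matrix algebras over
$\Qb$ and unital homomorphisms. For $A\in\mathcal A$, let
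$R_i(A)\subset K_0(A)_\Q$ be spanned by the factors of size $>i$, and let
$\cB_A$ be the motivic localization of $BA^\times$. Let $\mathcal P$ be the
category of weighted polynomial rings over $\Qb$ or $k$, and graded
$\Qb$-algebra maps.

{\it Step 1: Chern classes.}
On smooth $\Qb$-algebras, the Adams operations split rational $K$-theory and
$HN$ into graded $E_\infty$-algebras $M$ and $D$, with $M^j=\Q(j)[2j]$ and
$D^j=\Omega^{\ge j}[2j]$. The map $\ch$ is multiplicatively compatible with the
splittings \cite[4.14 and B.19]{EM}. Put $\Bbbk=M(\Qb)$. Then
$M(\cB_A)=M(BA^\times)$ is the polynomial $\Bbbk$-algebra on the Chern classes
of the factors of $A$. Since $D^j(\Qb)=0$ for $j>0$, the map
$M(\cB_A)\to D(\cB_A)$ factors, naturally in $A$, through the ordinary
polynomial ring
\[
C_A=M(BA^\times)\oo_\Bbbk\Q=CH^*(BA^\times)_\Q.
\]
Thus a point of $\cB_A(P)$ determines a map of graded algebras $C_A\to D(P)$.
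By left Kan extension, so does an $A^\times$-torsor over a singular algebra,
with $D$ now defined by derived de Rham cohomology.

The composite
$\cB_A(P)\to K(A\oo_{\Qb}P)\to HN(A\oo_{\Qb}P)=R_0(A)\oo HN(P)$ is obtained,
naturally in $A$ and $P$, by evaluating this map on the Chern characters of the
factors. Indeed, the composite is adjoint to a $\Bbbk$-linear map out of the
dual of $K(A)_\Q$. That map factors naturally through the discrete module
$\prod_jC_A^j$, and a map into a discrete module is determined on $\pi_0$.

{\it Step 2: Linearization.}
Fix $n$. For $P\in\mathcal P$, let $D_n(P)$ be the part of $D(P)$ in degrees
$1,\dots,n-1$ for the grading of $P$. It is a nonunital algebra which depends
only on $P/P_{\ge n}$, and $D_n^{i+1}(P)=\bO^i(P)_{<n}[i+1]$. Let $\cY(A,P)$ be
the pointed space of graded algebra maps from the augmentation ideal of $C_A$
to $D_n(P)$.

The loop space of $\cY(A,P)$ is the space of maps into
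$D_n(P)\oo\widetilde C^*(S^1,\Q)$, an algebra with trivial multiplication. Such
maps are the linear maps on the indecomposables of $C_A$, and in weight $i+1$
these are dual to $R_i(A)$. We obtain a natural equivalence of pointed spaces
\begin{equation}\label{eq:linear}
\Omega\cY(A,P)\simeq\prod\nolimits_iK\bigl(R_i(A)\oo\bO^i(P)_{<n},\,i\bigr).
\end{equation}
Squaring a loop corresponds to multiplication by $2$. The map to the loops on
$R_0(A)\oo HN(P)$ corresponds to the inclusions $R_i(A)\subset R_0(A)$.

{\it Step 3: Proof of (a).}
An $A^\times$-torsor over $P$, trivialized over $P_0$, defines a point of
$\cY(A,P)$. This point is naturally joined to the base point, because the fiber
of $\cB_A(P)\to\cB_A(P_0)$ is contractible. An extension $\theta$ of the
trivialization to $P/P_{\ge n}$ gives a second path, and hence a loop. Changing
$\theta$ by $g\in1+A\oo P_+/P_{\ge n}$ composes this loop with a loop
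$\gamma(g)$ which depends only on $g$.

Apply this to each chain of flats, taking $P=\cO(Y_0)$ and taking for $A$ the
$\Qb$-form of the product of those factors of $A_{Y_q}$ which are not in $\cU$.
Let $\cY_\cU$ be the homotopy limit over chains and over $G$. A bundle $E$ over
$\Lambda/J_\cU$, with a trivialization $\theta$ modulo degrees $\ge n$, defines
a loop $c(E,\theta)$ in $\cY_\cU$. By \eqref{eq:descent}, the reduced
$K$-theory of $\Lambda/J_\cU$ is the fiber of the map from its reduced $HN$ to
the homotopy limit of the reduced $HN(A\oo P)$. The trivialization $\theta$ is
a nullhomotopy of $\ch(E)$ in degrees $<n$. So, by Step 1, the image of
$c(E,\theta)$ in $\bH$ is a lift of the $K$-theory class of $E$ in degrees
$<n$, naturally in $(E,\theta)$ and $\cU$.

Now choose trivializations $\theta$ and $\theta'$ of $E$ and $E'$ which
correspond under $\varphi$. Then $c(E',\theta')c(E,\theta)^{-1}$ is a loop in
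the fiber of $\cY_{\cU'}\to\cY_\cU$, and its image represents $\delta$ in
degrees $<n$. By \eqref{eq:linear}, the set of classes of such loops is
\begin{equation}\label{eq:loops}
\bigoplus\nolimits_iH^iC(R'_i,i)_{<n},
\end{equation}
where $R'_i$ is spanned by the sheets in $\cU\setminus\cU'$ of multiplicity
$>i$. In case (a) we have $R'_i=0$ for $i\ge m$. Since $n$ is arbitrary, this
proves (a).

{\it Step 4: Proof of (b).}
Here $R'_p=R_p$, so the $p$th summand of \eqref{eq:loops} maps identically to
the $p$th summand of $\pi_1\cY_\emptyset$. In that group our loop becomes
$\gamma(\exp x)$ for some $x\in\Lambda_+/\Lambda_{\ge n}$. It therefore
suffices to show that the $p$th component $\gamma_p$ of
$x\mapsto\gamma(\exp x)$ is null as a natural transformation of functors on
$\mathcal A\times\mathcal P$.

For fixed $A$, the source $A\oo P_+/P_{\ge n}$ is corepresented by the
polynomial $\Qb$-algebra $P_A$ on $n-1$ copies of the dual of $A$. By Yoneda's
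lemma, the homotopy class of $\gamma_p$ lies in the $p$th cohomology group of
the category $\mathcal A$ with coefficients in the bimodule
\[
(A,A')\mapsto R_p(A')\oo\bO^p(P_A)_{<n}.
\]
Precomposition with $x\mapsto2x$ acts by doubling the variables of $P_A$.
Constant $p$-forms are exact, so this operator is diagonalizable with
eigenvalues $2^e$, where $e\ge p+1\ge2$. On the other hand
$\exp(2x)=\exp(x)^2$, so it multiplies $\gamma_p$ by $2$. Hence $\gamma_p=0$.
\end{proof}

Let $E$ and $E'$ be bundles over $\Lambda$, and suppose that they are
isomorphic modulo $J_p$. Choose an isomorphism $\varphi$, and define
\[
d_p(E,E')\in H^p(V,F)
\]
to be the type $p$ component of $\delta(E',\varphi)\in K_0(J_p)$. For $p=0$
there is exactly one $\varphi$. For $p\ge1$ the component does not depend on
$\varphi$, by Proposition \ref{prop:vanish}(b). Clearly
$d_p(E,E'')=d_p(E,E')+d_p(E',E'')$.

\begin{thm}\label{thm:main}
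Assume \emph{(E)}, and let $E,E'\in\VEC(V,F)$.

(a) If $d_0(E,E'),\dots,d_p(E,E')$ are defined and vanish, then
$d_{p+1}(E,E')$ is defined.

(b) We have $E\cong E'$ if and only if all the $d_p(E,E')$ vanish.

(c) Given $E$ and $\xi\in H^p(V,F)$, there is an $E'$ with $d_i(E,E')=0$ for
$i<p$ and $d_p(E,E')=\xi$.
\end{thm}

\begin{proof}
We show by induction on $p$ that if $d_0,\dots,d_{p-1}$ vanish, then there is
an isomorphism modulo $J_p$ whose class has no components of type $<p$. This is
clear for $p=0$. If $d_p$ vanishes as well, then the class is zero in
$K_0^{[p+1]}(J_p)$. The ideal $J_p/J_{p+1}$ is an iterated extension of layers
of multiplicity $m=p+1$, so it is good by Proposition \ref{prop:sheet}(a) and
Lemma \ref{lem:devissage}(b). Lemma \ref{lem:devissage}(a) now completes the
induction. This proves (a), and also (b), since $J_p=0$ for large $p$.

For (c), regard $\xi$ as an element of $K_0(J_p)$. We descend from $J_p$ to $0$
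one layer at a time. Suppose that over $\Lambda/J$ we have a pair
$(E',\varphi)$ whose class in $K_0(J_p/J)$ is the image of $\xi$. Let $J/J'$ be
the next layer, and let $m>p$ be its multiplicity. The class of $E'$ lifts to
$K_0(\Lambda)$, so $E'$ lifts to $\Lambda/J'$ by Proposition
\ref{prop:sheet}(c). By \eqref{eq:exact} and Proposition \ref{prop:sheet}(b),
the lift can be chosen so that its class agrees with $\xi$ in
$K_0^{[m]}(J_p/J')$. Neither class has components of type $\ge m$, by
Proposition \ref{prop:vanish}(a) and because $p<m$. Hence they agree in
$K_0(J_p/J')$.

We end with a pair over $\Lambda$ whose class is $\xi$. For $i<p$ the image of
$\xi$ in $K_0(J_i)$ has type $p$, so $d_i(E,E')=0$.
\end{proof}

To obtain the theorem of the introduction, let $X_p$ be the quotient of
$\VEC(V,F)$ by the relation $d_0=\cdots=d_{p-1}=0$. The group $H^p(V,F)$
vanishes for $p\ge\dim F$, when $R_p=0$. It also vanishes for $p\ge\dim V$,
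when there are no chains of $p+1$ flats.

\section{Bundles over the plane, and other examples}\label{sec:ex}

We begin with a large class of representations for which the equivariant Serre
problem has a positive answer. It includes the binary polyhedral groups, acting
on any number of copies of $k^2$.

\begin{cor}
If $G$ acts freely on $V\setminus0$, then every $G$-vector bundle over $V$ is
trivial.
\end{cor}

\begin{proof}
The only flat is $V$, and $G_V=1$. So (E) holds and the complexes are
concentrated in degree $0$. Finally, every element of $\cO(V)^G_+$ is the trace
of a scalar covariant.
\end{proof}

\begin{lem}\label{lem:E}
Condition \emph{(E)} holds for all $F$ if $G\subset GL(V)$ and $\dim V\le3$, or
if $G=S_n$ and $V$ is a sum of copies of the standard representation.
\end{lem}

\begin{proof}
If $Y=V$ then $G_Y=1$. If $Y$ is a line then $N_\rho/G_Y$ is cyclic, so $\rho$
extends. If $Y$ is a hyperplane then $\rho$ is a power of the character $V/Y$,
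which is defined on $N_\rho$. For $S_n$, the $G_Y$ are Young subgroups and the
$N_\rho$ are products of wreath products. In that case $\rho$ extends by
permuting tensor factors.
\end{proof}

\begin{thm}\label{thm:plane}
Let $G\subset GL(V)$ with $\dim V=2$, and let $\dim F\ge2$. Then
$\VEC(V,F)$ maps onto $H^0(V,F)$, and each fiber is a principal homogeneous
space under
\[
H^1(V,F)\cong\Omega^1_k\oo_k\coker\Bigl\{\cO(V)^G_+\to
\Bigl(\bigoplus\nolimits_\ell\cO(\ell)_+\Bigr)^G\Bigr\}.
\]
The sum is over the lines $\ell$ for which $F|G_\ell$ is multiplicity free.
\end{thm}

\begin{proof}
By Lemma \ref{lem:E} and Theorem \ref{thm:main}, only the formula needs proof.
We have $R_1(V)=\Q$, and $R_1(\ell)\to R_1(V)$ is onto unless $F|G_\ell$ is
multiplicity free. So $H^1(V,F)$ is the cokernel of
$\bO^1(V)^G\to(\bigoplus_\ell\bO^1(\ell))^G$, where
$\bO^1(\ell)=\Omega^1_k\oo_k\cO(\ell)_+$. The image contains that of
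$\Omega^1_k\oo\cO(V)^G_+$. It is generated by this and by the forms $c\,\omega$,
where $c\in k$ and $\omega$ is an invariant form over $\Qb$ of some degree $t$.
If $h$ is the contraction of $\omega$ with the Euler vector field, then on each
line $c\,\omega=c\,dh/t\equiv-h\,dc/t$. So these forms contribute nothing more.
\end{proof}

\begin{ex}
Let $G$ be dihedral of order $2n$, with $n\ge3$ odd. For $1\le j\le(n-1)/2$,
let $V_j$ be the plane on which the basic rotation has eigenvalues
$\zeta_n^{\pm j}$. Take $V=V_1$ and $F=V_j$. There is one orbit of lines
$\ell$, and the invariants restrict to $k[x^2,x^n]\subset k[x]$. Hence
$H^1(V,F)\cong(\Omega^1_k)^{(n-1)/2}$.

There are two sheets on $\ell$. Modulo traces of scalars, a $0$-cocycle is
determined by the difference of its two components on $\ell$, an arbitrary
element of $xk[x]$. The traceless covariants give the
$k[x^2,x^n]$-submodule generated by $x^{2j}$ and $x^{n-2j}$. This omits $j-1$
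even powers and $(n-2j-1)/2$ odd powers, so $H^0(V,F)\cong k^{(n-3)/2}$. For
$n=3$ we recover Mederer's $\VEC(V,V)\cong\Omega^1_k$.
\end{ex}

\begin{ex}
Let $G=S_n$, $n\ge3$, and let $V=F$ be the standard representation. On a flat
$Y$ the trivial representation has multiplicity $\dim Y$, and the other
constituents have multiplicity one. Thus $R_1$ is the kernel of the map from
the constant system $\Q$ to the system which is $\Q$ on lines and zero
elsewhere. The complex $C(\Q,1)$ resolves $\bO^1(V)^G$, because $V$ is the
largest flat. So $H^1(V,V)$ is given by the formula of Theorem \ref{thm:plane},
with $\ell$ running over the one-dimensional flats. Its part of degree one is
$(\Omega^1_k)^{\lfloor(n-1)/2\rfloor}$, with one summand for each partition of
$n$ into two unequal parts. In particular, over $\mathbb C$ there are
uncountably many $S_n$-vector bundles over $V$ with fiber $V$.
\end{ex}

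\begin{ex}\label{ex:Q8}
Let $G$ be the quaternion group, let $V$ be the sum of two distinct nontrivial
characters, and let $F$ be irreducible of dimension two. Then $G_V=\{\pm1\}$,
and its sign character does not extend to $G$, so (E) fails. Here
$\Lambda=k\langle x,y\rangle/(xy+yx)$, and the flats are $V$ and the two axes.
The invariants $k[x^2,y^2]_+$ map onto the even functions on the axes, so
$H^1(V,F)=0$. The scalars and the odd powers of $x$ and $y$ account for all
$0$-cocycles, so $H^0(V,F)=0$.

Nevertheless there is a nontrivial bundle. A module generator $e$ with
$ex=ey=-e$ satisfies $e=exy=-eyx=-e$, so
$(1+x)\Lambda+(1+y)\Lambda=\Lambda$. Therefore
$E=\{(a,b):(1+x)a=(1+y)b\}$ is stably free of rank one. Comparing coefficients
shows that $E$ has no nonzero element of degree $\le1$. If $E$ were free, its
elements of degree $\le2$ would thus span at most a line. But they are defined
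by $10$ linear equations in $12$ unknowns.
\end{ex}

\end{document}
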